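\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage[centertags,leqno]{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\qed}{\hfill\rule{2mm}{2mm}\medskip}
\newcommand{\proof}{\noindent{\em Proof. }}
\newcommand{\RR}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Radial singularities of the $N$-Laplace equation:\\
a short proof of the exponential dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the results of Ghergu, Giacomoni and Prashanth on the removability, regularity and existence of singularities of radial solutions to $-\Delta_Nu=f(u)$ in a punctured ball of $\RR^N$, $N\ge2$. Removability and regularity are read off from the radial flux identity. Singular solutions come from a separation property of the plane, without any asymptotic analysis. This argument applies to every nonlinearity that is positive and locally Lipschitz near infinity.
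\end{abstract}

\noindent{\bf Keywords:} $N$-Laplace equation; isolated singularity; Dirac mass; shooting method.

\smallskip
\noindent{\bf Mathematics Subject Classification:} Primary 35J62, 35A21; Secondary 35B65.

\section{Introduction}

For $N\ge2$ and $R>0$, write $B_R=\{x\in\RR^N:|x|<R\}$. We study the problem
\[
(P_R^*)\qquad\left\{\begin{array}{l}
-\Delta_Nu=f(u)\quad\mbox{in }\mathcal D'(B_R\setminus\{0\}),\\[1mm]
u\ge0\mbox{ is radial},\quad u\in L^\infty_{\rm loc}(\overline B_R\setminus\{0\}),
\end{array}\right.
\]
where it is understood that $|\nabla u|\in L^{N-1}_{\rm loc}(B_R\setminus\{0\})$. Our hypotheses on $f$ are:
\medskip

\noindent{\it $(f_1)$ $f:[0,\infty)\to[0,\infty)$ is continuous;}
\smallskip

\noindent{\it $(f_2)$ $f(t)>0$ for large $t$;}
\smallskip

\noindent{\it $(f_3)$ for some $\kappa\ge0$, $F(t):=f(t)+\kappa t^{N-1}$ is non-decreasing for large $t$.}
\medskip

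\noindent They are weaker than those of {\sc Ghergu-Giacomoni-Prashanth} \cite{GGP}. (The sign condition $f\ge0$ is not listed in \cite{GGP}, but is used there from Proposition 2.1 on.)

It goes back to {\sc Brezis-Lions} \cite{BL} and {\sc V\'eron} \cite{V} that the equation extends across the origin up to a Dirac mass: each solution of $(P_R^*)$ satisfies, for some $\alpha\ge0$,
\[
(P_{\alpha,R})\qquad -\Delta_Nu=f(u)+\alpha\delta_0\quad\mbox{in }\mathcal D'(B_R),\qquad f(u)\in L^1(B_R).
\]
We reprove this in Proposition \ref{flux}. By a solution of $(P_{\alpha,R})$ we always mean a solution of $(P_R^*)$ with this property. Two questions arise.
\medskip

\noindent{\it (Q1) For which $f$ must $\alpha$ vanish?}
\smallskip

\noindent{\it (Q2) For which $f$ does $\alpha=0$ force $u$ to be regular at the origin?}
\medskip

These questions were treated for $N=2$ by {\sc Dhanya-Giacomoni-Prashanth} \cite{DGP}, and for radial solutions in every dimension in \cite{GGP}. The proofs in \cite{GGP} use monotone iteration on annuli, entropy solutions, an $N$-Laplace version of the {\sc Brezis-Merle} inequality \cite{BM}, and quasilinear regularity theory. For a class of critical nonlinearities, singular solutions are obtained there as limits of regular ones. That step rests on estimates of {\sc Atkinson-Peletier} type \cite{AP} proved by {\sc Giacomoni-Prashanth-Sreenadh} \cite{GPS}.

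For $N=2$, singular solutions have since been constructed for wide classes of nonlinearities by {\sc Fujishima-Ioku-Ruf-Terraneo} \cite{FIRT} and {\sc Kikuchi-Kumagai} \cite{KK}. These authors find an approximate singular profile and solve the equation for the remainder, under conditions on the higher derivatives of $f$.

The answers depend on the following distinction, taken from \cite{DGP,GGP}.

\begin{definition}
The nonlinearity $f$ is sub-exponential if there are $\beta,C>0$ with
\begin{equation}\label{sub}
f(t)\le Ce^{\beta t}\quad\mbox{for all }t\ge0,
\end{equation}
and super-exponential otherwise.
\end{definition}

Throughout, $\omega_N$ is the area of the unit sphere of $\RR^N$, and
\[
q:=\frac1{N-1}.
\]

\begin{theorem}\label{main}
Assume $(f_1)$--$(f_3)$.
\begin{itemize}
\item[(i)] If \eqref{sub} holds and $0<\alpha<\omega_N(N/\beta)^{N-1}$, then there is $R_*=R_*(N,\alpha,\beta,C)>0$ such that $(P_{\alpha,R})$ has a solution for every $R\le R_*$.
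\item[(ii)] If $f$ is super-exponential, then every solution of $(P_R^*)$ solves $(P_{0,R})$.
\item[(iii)] If $f$ is sub-exponential, then every solution of $(P_{0,R})$ belongs to $C^{1,q}(\overline B_R)$.
\item[(iv)] If $f$ is super-exponential and locally Lipschitz for large $t$, then for all small $R$ the problem $(P_{0,R})$ has a positive solution that blows up at the origin and nowhere else. No such solution lies in $W^{1,N}_{\rm loc}(B_R)$ if, for some $\beta,C>0$,
\begin{equation}\label{TM}
f(t)\le C\exp\big(\beta t^{\frac N{N-1}}\big)\quad\mbox{for large }t.
\end{equation}
\end{itemize}
\end{theorem}

Parts (i), (ii) and (iii) give Theorem 3.1, Lemma 4.1 and Theorem 5.1 of \cite{GGP}, in the numbering of the arXiv version. Part (iv) extends Theorem 5.3 of \cite{GGP} (see Corollary \ref{critical}) and, to our knowledge, is new in this generality.

The first three parts follow in a few lines from the standard first integral of the radial equation. For (iv) we shoot inwards from $r=1$, with Cauchy data in a plane. The data for which $u'$ vanishes before the origin is reached lie in a connected open set. The data of the bounded solutions form an injective curve with one end at infinity. Two such disjoint sets cannot fill the plane, and any point left over gives a singular solution.

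Besides basic ODE theory, we use only the theorems of Banach, Schauder, Ascoli and Baire, and a classical theorem of Janiszewski. Unlike the constructions in \cite{FIRT,KK}, ours gives no asymptotic expansion. Of the blow-up estimates in \cite[Sections 6--7]{GGP}, we recover only the limit \eqref{limit}.

\section{Preliminary results}

We begin by reducing $(P_R^*)$ to a first order system for $u$ and its flux $m$.

\begin{prop}\label{flux}
Let $u$ solve $(P_R^*)$. Then $u\in C^1(0,R]$, and there is $m_0\ge0$ such that
\begin{equation}\label{sys}
ru'(r)=-m(r)^q,\qquad m(r)=m_0+\int_0^rs^{N-1}f(u(s))\,ds .
\end{equation}
Conversely, a function $u\ge0$ in $C^1(0,R]$ satisfying \eqref{sys} belongs to $W^{1,p}(B_R)$ for all $1\le p<N$, and solves $(P_{\alpha,R})$ exactly for $\alpha=\omega_Nm_0$.
\end{prop}

\proof Put $m=-r^{N-1}|u'|^{N-2}u'$. Testing the equation with radial functions gives $m'=r^{N-1}f(u)$ in $\mathcal D'(0,R)$. Hence $m$ is non-decreasing, and $u,m\in C^1(0,R]$. If $m(r_0)<0$ for some $r_0$, then $ru'\ge|m(r_0)|^q$ on $(0,r_0)$, and $u\to-\infty$ at the origin. So $m\ge0$, and \eqref{sys} holds with $m_0=m(0^+)$.

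Conversely, \eqref{sys} gives $f(u)\in L^1(B_R)$ and $|u'|\le m(R)^q/r$, whence $u\in W^{1,p}(B_R)$ for $p<N$. If $\phi\in C_0^\infty(B_R)$ has spherical mean $\bar\phi(r)$, then
\[
\int_{B_R}|\nabla u|^{N-2}\nabla u\cdot\nabla\phi=-\omega_N\int_0^Rm\,\bar\phi'\,dr=\omega_Nm_0\,\phi(0)+\int_{B_R}f(u)\phi .
\]
This is $(P_{\alpha,R})$ with $\alpha=\omega_Nm_0$. \qed

Next we recall the second theorem of {\sc Janiszewski} \cite{J}. A continuum is a non-empty compact connected set, and $S^2=\RR^2\cup\{\infty\}$.

\begin{prop}\label{jan} (see \cite[\S61]{K} or \cite[Theorem B]{Bi})
Let $A,E\subset S^2$ be continua. If $S^2\setminus(A\cup E)$ is non-empty and connected, then $A\cap E$ is connected.
\end{prop}

The following consequence belongs to the classical study of one-to-one images of a half-line (compare {\sc Nadler} \cite{N}), and we claim no novelty for it.

\begin{lemma}\label{top}
Let $Z\subsetneq\RR^2$ be closed, with connected complement. Let $\rho:\RR\to Z$ be continuous and injective, with $|\rho(\gamma)|\to\infty$ as $\gamma\to-\infty$. Then $\rho(\RR)\ne Z$.
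\end{lemma}

\proof Suppose that $\rho(\RR)=Z$. Setting $\rho(-\infty)=\infty$, we obtain a continuous bijection of $[-\infty,\infty)$ onto the compact set $\widehat Z=Z\cup\{\infty\}\subset S^2$. For $s\in\RR$ put
\[
A_s=\rho([-\infty,s]),\qquad E_s=\overline{\rho([s,\infty))},
\]
with closure in $S^2$. Then $A_s$ is an arc, $E_s$ is a continuum, and $A_s\cup E_s=\widehat Z$. By Proposition \ref{jan}, $A_s\cap E_s$ is connected.

The compact sets $E_s$ are nested, so they have a common point $\rho(b)$, where $b\in[-\infty,\infty)$. For $s>b$, the connected subset $A_s\cap E_s$ of the arc $A_s$ contains $\rho(b)$ and $\rho(s)$, and therefore contains $\rho([b,s])$. It follows that
\[
E_s=E:=\overline{\rho([b,\infty))}\qquad\mbox{for all }s>b .
\]
For each integer $n>b$, the relatively open set $E\setminus A_n$ contains $\rho([n+1,\infty))$, which is dense in $E_{n+1}=E$. By Baire's theorem, some point of $E$ lies in no $A_n$. This contradicts $E\subset\widehat Z=\bigcup_nA_n$. \qed

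\section{Solutions with a Dirac mass for sub-exponential $f$}

\noindent{\em Proof of Theorem \ref{main}(i).} Let $m_0=\alpha/\omega_N$ and fix $b$ with $m_0^q<b<N/\beta$. Define $R_*$ by
\[
\frac{CR_*^N}{N-\beta b}=b^{N-1}-m_0,
\]
and let $R\le R_*$. For $m$ in the closed convex set $\mathcal C=\{m\in C[0,R]:m_0\le m\le b^{N-1}\}$, put
\[
u_m(r)=\int_r^Rm(s)^q\,\frac{ds}s,\qquad (Sm)(r)=m_0+\int_0^rs^{N-1}f(u_m(s))\,ds .
\]
Since $0\le u_m(s)\le b\log(R/s)$, we have
\[
0\le s^{N-1}f(u_m(s))\le Cs^{N-1}(R/s)^{\beta b}.
\]
The right side does not depend on $m$, and its integral over $(0,R)$ is $CR^N/(N-\beta b)\le b^{N-1}-m_0$. Hence $S(\mathcal C)$ is an equicontinuous subset of $\mathcal C$, and $S$ is continuous by dominated convergence. Schauder's theorem gives $m=Sm$. Then $u_m$ satisfies \eqref{sys}, so it solves $(P_{\alpha,R})$. \qed

\begin{remark}\rm
The choice $\alpha=\omega_N\beta^{1-N}$ makes $\alpha$ and $R_*$ depend only on $N,\beta,C$, as in \cite[Theorem 3.1]{GGP}. The range of $\alpha$ is sharp for $f(t)=Ce^{\beta t}$. Indeed, if $m_0^q\ge N/\beta$, then \eqref{sys} gives $f(u)\ge C(R/r)^N$, which is not integrable in $B_R$.
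\end{remark}

\section{Removability for super-exponential $f$}

The next lemma contains Theorem \ref{main}(ii). The monotonicity argument for \eqref{limit} appears, in Emden-Fowler variables, in the proof of \cite[Lemma 6.1]{GGP}. We observe that it also decides removability.

\begin{lemma}\label{remove}
Every solution $u$ of $(P_{\alpha,R})$ satisfies
\begin{equation}\label{limit}
r^Nf(u(r))\to0\quad\mbox{as }r\to0 .
\end{equation}
If $\alpha>0$, then $f$ is sub-exponential.
\end{lemma}

\proof For bounded $u$, \eqref{limit} is clear. Otherwise $u$ is non-increasing and tends to $\infty$ at the origin. Since $F(u)\in L^1(B_R)$ by Proposition \ref{flux}, hypothesis $(f_3)$ gives, for small $r$,
\[
r^Nf(u(r))\le r^NF(u(r))\le N\int_0^rs^{N-1}F(u(s))\,ds\to0 .
\]
If $\alpha>0$, then \eqref{sys} yields $u(r)\ge b\log(R/r)$ with $b=m_0^q>0$. So, for small $r$,
\[
f(u(r))\le(R/r)^N\le e^{Nu(r)/b}.
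\]
As $u$ takes every large value, $f$ is sub-exponential. \qed

\section{Regularity and existence of singular solutions}

We turn to $(Q2)$. The first result proves Theorem \ref{main}(iii) and the last assertion of (iv).

\begin{theorem}\label{regular}
Let $u$ solve $(P_{0,R})$. Assume either that \eqref{sub} holds, or that \eqref{TM} holds and $u\in W^{1,N}_{\rm loc}(B_R)$. Then $u\in C^{1,q}(\overline B_R)$.
\end{theorem}

\proof Here $m_0=0$, so $ru'\to0$ and $u=o(\log\frac1r)$ as $r\to0$. In the second case, H\"older's inequality gives, for $0<r<\delta<R$,
\[
u(r)\le u(\delta)+\Big(\int_0^\delta s^{N-1}|u'|^N\,ds\Big)^{\frac1N}\Big(\log\frac\delta r\Big)^{\frac{N-1}N},
\]
and since $\delta$ is arbitrary, $u^{N/(N-1)}=o(\log\frac1r)$. In both cases $f(u)=O(1/r)$. By \eqref{sys}, $m=O(r^{N-1})$ and $u'=O(1)$.

Thus $u$ and $f(u)$ are bounded, and $m=O(r^N)$. The field $V(x)=|x|^{-N}m(|x|)\,x$, with $V(0)=0$, then has bounded derivatives and is Lipschitz on $\overline B_R$. Hence $\nabla u=-|V|^{q-1}V$ is H\"older continuous with exponent $q$. \qed

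\begin{remark}\rm
The exponent $q$ is optimal when $f(u(0))>0$, because then $|u'(r)|\sim(f(u(0))\,r/N)^q$. For $N\ge3$, the range $0<\theta<1$ of H\"older exponents mentioned in the proof of \cite[Theorem 5.1]{GGP} should therefore read $0<\theta\le q$.
\end{remark}

The existence of singular solutions needs no growth or monotonicity condition.

\begin{theorem}\label{exist}
Let $t_0\ge0$, and let $f$ be positive and locally Lipschitz on $[t_0,\infty)$. Then, for some $R\in(0,1]$, the problem $(P_R^*)$ has a decreasing solution $u>t_0$ with $u(r)\to\infty$ as $r\to0$.
\end{theorem}

Put $g(t)=f(\max\{t,t_0\})$ for $t\in\RR$. On each half-line $(-\infty,n]$, the function $g$ is Lipschitz and lies between two positive constants. We work with the system
\begin{equation}\label{ode}
ru'=-m^q,\qquad m'=r^{N-1}g(u),\qquad 0<r\le1 .
\end{equation}
We first solve it outwards from a radius $a$ at which $u=\gamma$ and $m=0$.

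\begin{lemma}\label{shoot}
For each $(a,\gamma)\in[0,1]\times\RR$ there is exactly one pair $u,m\in C[0,1]$ such that
\begin{equation}\label{volterra}
u(r)=\gamma-\int_0^rm(s)^q\,\frac{ds}s,\qquad m(r)=\int_{\min\{a,r\}}^rs^{N-1}g(u(s))\,ds .
\end{equation}
The map $\Psi(a,\gamma):=(u(1),m(1))$ is continuous on $[0,1]\times\RR$.
\end{lemma}

\proof Fix $n$ and consider $\gamma\le n$. Every solution has $u\le\gamma$, so we may work in $X=\{u\in C[0,1]:u\le n\}$. Let $0<c_1\le g\le c_2$ on $(-\infty,n]$, and let $\Lambda>0$ be a Lipschitz constant for $g$ there. For $u\in X$, define $m_u$ by the second formula in \eqref{volterra}, and $T_{a,\gamma}u$ by the first with $m=m_u$.

Set $\mu(r)=\int_{\min\{a,r\}}^rs^{N-1}ds$, so that $\mu(r)^q\le r$. For $u,v\in X$,
\[
c_1\mu\le m_u\le c_2\mu,\qquad |m_u(r)-m_v(r)|\le\Lambda\mu(r)\max_{[0,r]}|u-v| .
\]
In particular $m_u(r)^q/r\le c_2^q$, and $T_{a,\gamma}$ maps $X$ into $X$. By the mean value theorem,
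\[
|m_u(r)^q-m_v(r)^q|\le Kr\max_{[0,r]}|u-v|,\qquad K:=qc_1^{q-1}\Lambda .
\]
So $T_{a,\gamma}$ is a contraction with constant $\frac12$ for the norm $\max_re^{-2Kr}|u(r)|$, which does not depend on $(a,\gamma)$. For fixed $u$, the function $T_{a,\gamma}u$ depends continuously on $(a,\gamma)$, by dominated convergence. Hence the fixed point exists, is unique, and is continuous in $(a,\gamma)$. The continuity of $\Psi$ follows. \qed

\noindent{\em Proof of Theorem \ref{exist}.} The system \eqref{ode} is locally Lipschitz where $m>0$. For $\xi=(\xi_1,\xi_2)$ with $\xi_2>0$, let $(u,m)$ be its solution with $(u(1),m(1))=\xi$. Let $(a(\xi),1]$ be the largest interval on which this solution exists with $m>0$. On this interval $u$ is decreasing, $m$ is increasing, and
\begin{equation}\label{bounds}
0<m\le\xi_2,\qquad \xi_1\le u\le\xi_1+\xi_2^q\log(1/r).
\end{equation}
Define
\[
Z=\{\xi\in\RR^2:\ \xi_2>0,\ a(\xi)=0\}.
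\]
We check in three steps that Lemma \ref{top} applies to $Z$.
\medskip

\noindent{\it Step 1: $Z$ is closed in $\RR^2$.}
\smallskip

Let $\xi^k\in Z$ and $\xi^k\to\xi$. By \eqref{bounds} and \eqref{ode}, the corresponding solutions and their derivatives are uniformly bounded on compact subsets of $(0,1]$. By Ascoli's theorem, a subsequence converges locally uniformly to a solution of \eqref{ode} on $(0,1]$ with data $\xi$ and $m\ge0$. Since $m'>0$, in fact $m>0$ on $(0,1]$. Thus $\xi\in Z$.
\medskip

\noindent{\it Step 2: $\RR^2\setminus Z$ is connected.}
\smallskip

Suppose that $\xi_2>0$ and $a:=a(\xi)>0$. By \eqref{bounds}, $\gamma=u(a^+)$ is finite, and by maximality $m(a^+)=0$. Extended by $(\gamma,0)$ on $[0,a]$, the pair $(u,m)$ solves \eqref{volterra}, so $\xi=\Psi(a,\gamma)$. Conversely, for $0<a<1$ the solution of \eqref{volterra} solves \eqref{ode} on $(a,1]$, with $m>0$ there and $m(a)=0$. So $\Psi(a,\gamma)\notin Z$. Finally, $\Psi(1,\gamma)=(\gamma,0)$. Therefore
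\[
\RR^2\setminus Z=\{\xi_2\le0\}\cup\Psi\big((0,1]\times\RR\big).
\]
Both sets on the right are connected, and both contain the line $\xi_2=0$.
\medskip

\noindent{\it Step 3: The data of the bounded solutions do not fill $Z$.}
\smallskip

The curve $\rho(\gamma)=\Psi(0,\gamma)$ is continuous and takes its values in $Z$. It is injective, because the data at $r=1$ determine $u$ on $(0,1]$, and $\gamma=u(0^+)$. Its first coordinate is at most $\gamma$, so $|\rho(\gamma)|\to\infty$ as $\gamma\to-\infty$. By Lemma \ref{top}, there is a point
\[
\xi\in Z\setminus\rho(\RR).
\]
Let $(u,m)$ be the solution with these data. If $\gamma=u(0^+)$ were finite, the equation $ru'=-m^q$ would force $m(0^+)=0$. Then $(u,m)$ would solve \eqref{volterra} with $a=0$, and $\xi=\rho(\gamma)$, which is excluded.

Hence $u(r)\to\infty$ as $r\to0$. Choose $R\le1$ with $u(R)>t_0$. On $(0,R]$ we have $g(u)=f(u)$, so $u$ satisfies \eqref{sys} with $m_0=m(0^+)$ and solves $(P_R^*)$. \qed

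\noindent{\em Proof of Theorem \ref{main}(iv).} By $(f_2)$, Theorem \ref{exist} applies with $t_0$ large. Its solution restricts to every smaller ball, and solves $(P_{0,R})$ by Lemma \ref{remove}. The last assertion follows from Theorem \ref{regular}. \qed

We finish with the critical nonlinearities $f_0(t)=h(t)\exp(t^{N/(N-1)})$ of \cite[Theorem 5.3]{GGP}, which may be singular at $t=0$. There $f_0$ is positive and of class $C^3$, and $h$ satisfies five structural conditions from \cite{GPS}. Of these we need only three consequences, which the proof in \cite{GGP} also uses: $f_0$ satisfies $(f_3)$, is super-exponential at infinity, and has the Trudinger-Moser growth \eqref{TM}.

\begin{cor}\label{critical}
Let $f_0:(0,\infty)\to(0,\infty)$ be locally Lipschitz and super-exponential at infinity, and let it satisfy $(f_3)$ and \eqref{TM}. Then there is $R>0$ with the following properties.
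\begin{itemize}
\item[(i)] The equation $-\Delta_Nu=f_0(u)$ has a positive radial solution $z^*$ in $\mathcal D'(B_R)$ which blows up only at the origin, and $z^*\notin W^{1,N}_{\rm loc}(B_R)$.
\item[(ii)] For $f(t)=f_0(\max\{t,R/2\})$, the function $z^*$ solves $(P_{0,R/2})$.
\end{itemize}
\end{cor}

\proof Theorem \ref{exist} with $t_0=1$ gives $R\le1$ and an unbounded solution $z^*>1$ in $B_R\setminus\{0\}$. The function $f$ in (ii) is super-exponential, satisfies $(f_1)$--$(f_3)$ and \eqref{TM}, and $f(z^*)=f_0(z^*)$. By Lemma \ref{remove}, $z^*$ solves $(P_{0,R})$, and hence $(P_{0,R/2})$. By Theorem \ref{regular}, $z^*\notin W^{1,N}_{\rm loc}(B_R)$. \qed

\begin{remark}\rm
A zero boundary value can also be arranged. Continue the solution to the right of $R$ as long as $z^*>0$. Since $m$ is non-decreasing, $r(z^*)'\le-m(R)^q<0$, so $z^*$ reaches $0$ at a finite radius.
\end{remark}

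\end{document}
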